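# Infinite variance alone forces a single winner in competing first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad proved that two competing first-passage processes cannot coexist on the configuration model if the degrees follow a power law with exponent $\tau\in(2,3)$ and one of the processes is explosive. We remove both the power law and the explosion assumption. If the limiting degree law has finite mean and infinite variance, and the two passage-time laws are continuous with $0$ in their supports, then the losing type occupies $o(n)$ vertices. Neither the variance condition nor the support condition can be dropped, and the bound $o(n)$ is optimal. We also answer van der Hofstad's questions on the non-explosive regime.

## 1. Introduction

### The model

Let $d_1,\dots,d_n$ be degrees, depending on $n$, with even sum $\ell$. The configuration model is the multigraph obtained by pairing the $\ell$ half-edges uniformly at random. Write $D_n$ for the degree of a uniform vertex.

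The edges carry i.i.d. pairs of weights $(X^1_e,X^2_e)$. Throughout, the marginal distribution functions $F_1,F_2$ are continuous, with $F_i(0)=0$. The two coordinates may be dependent. Let $Q_i$ be the quantile function of $F_i$, and put
$$\sigma_i=\inf\{x:F_i(x)>0\}.$$

At time $0$, types 1 and 2 occupy disjoint sets $S_1,S_2$ of *sources*. If type $i$ occupies $u$ at time $t$ and $e=uv$ is an edge, then type $i$ attempts to occupy $v$ at time $t+X^i_e$. It succeeds if $v$ is vacant, and occupation is permanent. Let $N_i$ be the number of non-source vertices eventually occupied by type $i$. *Uniform sources* means $S_i=\{U_i\}$, where $U_1,U_2$ are distinct uniformly chosen vertices.

The *power-law setting* is the configuration model with uniform sources and i.i.d. degrees distributed as $D$, where $D\ge2$ and $\mathbb P(D>x)\asymp x^{1-\tau}$ for some $\tau\in(2,3)$. A type is *explosive* if the branching process approximating its initial growth explodes, and *conservative* otherwise. In this setting, type $i$ is conservative exactly when
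$$\sum_{k\ge1}Q_i(e^{-e^k})=\infty;\tag{1}$$
see [1].

### Previous results

* In the power-law setting with exponential weights, Deijfen and van der Hofstad [5] proved that the loser occupies a tight number of vertices.
* Van der Hofstad [9] extended this to independent weights with at least one explosive type. He showed that (a) $N_1/n$ converges in law to the indicator that type 1 explodes first, and (b) the size of the loser converges in law. To my knowledge this is the strongest previous result for continuous weights and degrees with finite mean and infinite variance.
* Ahlberg, Deijfen and Janson [2] treated exponential weights when $D_n\to D$ in law, $\mathbb ED_n^2\to\mathbb ED^2<\infty$, all degrees are at least 2, and $\mathbb P(D>2)>0$. For equal rates and uniform sources, $N_1/n$ converges in law to a variable with a density on $(0,1)$, and $(N_1+N_2)/n\to1$. Thus the types coexist.
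* Deterministic weights are treated in [3, 10], and infinite-mean degrees in [6].

The conservative regime is posed as an open problem in [9]. For $X^2\overset d=\lambda X^1$, that paper predicts that the faster type wins when $\lambda>1$, and asks whether coexistence can occur when $\lambda=1$.

### New results

Our only assumption on the degrees is
$$D_n\to D\text{ in law},\qquad \mathbb ED_n\to\mu:=\mathbb ED<\infty,\qquad \mathbb ED^2=\infty.\tag{D}$$
It holds almost surely for i.i.d. degrees with finite mean and infinite variance.

**Theorem 1.** *Assume (D) and $\sigma_1=\sigma_2=0$. Let the graph be the configuration model or the uniform simple graph with the given degrees. Let the sources be uniform, or deterministic with $|S_1|=o(n)$ and $\sum_{v\in S_2}d_v=O(1)$. Then*
$$\min(N_1,N_2)/n\xrightarrow{\ \mathbb P\ }0.$$
*For uniform sources and $\mathbb P(D\ge2)=1$, also $\max(N_1,N_2)/n\to1$ in probability. If in addition $F_1=F_2$, then $N_1/n$ converges in law to a Bernoulli$(1/2)$ variable.*

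No regularity of the degree tail is required, nor any relation between $F_1$ and $F_2$. The theorem covers $\tau=3$, which the results above miss even for exponential weights. It also covers conservative laws such as $F(x)=\exp(-e^{1/x})$ near $0$.

**Theorem 2.** *In the power-law setting the following hold.*

1. *Except possibly when $\sigma_1=\sigma_2>0$, we have $\min(N_1,N_2)/n\to0$ in probability.*
2. *If type 2 is conservative and $\liminf_{p\downarrow0}Q_2(p)/Q_1(p)>1$, then $N_1/n\to1$ in probability. This includes conservative weights with $X^2\overset d=\lambda X^1$, $\lambda>1$.*
3. *If both types are conservative, then $\min(N_1,N_2)\to\infty$ in probability.*

So explosion is unnecessary for the absence of coexistence in part (a) of the theorem of [9], but it is necessary for part (b).

By [2], the condition $\mathbb ED^2=\infty$ cannot be dropped from Theorem 1. The theorem is sharp in two further respects.

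**Theorem 3.**

1. *Let $D\ge2$ have finite mean and infinite variance, and let $\varepsilon_n\to0$. There are degrees satisfying (D) for which, with rate-one exponential weights and uniform sources, $\mathbb P(\min(N_1,N_2)\ge\varepsilon_nn)\to1$.*
2. *In the power-law setting with $\mathbb P(D\ge k)=(2/k)^{3/2}$ for $k\ge2$, let both weights be uniform on $[1,2]$. Then $\liminf_n\mathbb P(\min(N_1,N_2)\ge\eta n)>0$ for some $\eta>0$.*

The answer to the question for $\lambda=1$ is therefore that coexistence is impossible if $0$ is in the support, and can occur otherwise. We do not classify all laws with $\sigma_1=\sigma_2>0$, and we do not identify the winner for every pair $F_1\ne F_2$.

### Method

We show that coexistence cannot hold both in the original process and in a coupled process where type 2 is delayed by a fixed $\delta>0$. Continuity of the weights makes a small delay almost undetectable, which gives Theorem 1. The idea of excluding coexistence at two values of a monotone parameter comes from Häggström and Pemantle [8], where the parameter is a speed.

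Coexistence in both processes would yield two ordered solutions, on the whole time axis, of a system of renewal equations. These are two-type versions of standard epidemic equations; compare [11, 12]. The main step, in Section 4, shows that no such pair of solutions exists when $\mathbb ED^2=\infty$.

## 2. Two facts valid on every graph

Fix a finite multigraph. We allow each half-edge $x$ its own positive weights $X^1_x,X^2_x$, used for traversal away from its vertex. Ties are resolved in favour of type 1. Let $T_i(v)$ be the time at which type $i$ occupies $v$, with $T_i(v)=\infty$ if it never does.

**Lemma 4.** *Suppose that the weight vectors of distinct edges are independent and that each $X^i_x$ has law $F_i$. Then the law of $(T_1,T_2)$ does not depend on the joint law of the four weights of an edge.*

*Proof.* When type $i$ occupies $v$, reveal $X^i_x$ for those half-edges $x$ at $v$ that lead to vacant vertices. No other weights affect the process. No edge is examined twice, so each revealed weight has law $F_i$ given the past. ∎

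This observation is known on $\mathbb Z^d$; see [7]. It confirms the conjecture in [9] that independence of $X_e^1$ and $X_e^2$ is not needed there. In Sections 3 and 5 we use it to take **all half-edge weights independent**.

**Lemma 5.** *Let $\delta\ge0$. Consider two weight systems with $\tilde X^1\le X^1$ and $\tilde X^2\ge X^2$ everywhere, and $\tilde X^2_x\ge X^2_x+\delta$ for every half-edge $x$ at $S_2$. Then every non-source vertex $v$ satisfies*
$$\tilde T_1(v)\le T_1(v),\qquad \tilde T_2(v)\ge T_2(v)+\delta.$$

*Proof.* For non-source $v$, call $(v,1)$ bad at time $T_1(v)$ if $T_1(v)<\tilde T_1(v)$. Call $(v,2)$ bad at time $\tilde T_2(v)-\delta$ if $\tilde T_2(v)-\delta<T_2(v)$. Suppose a bad pair exists. Choose one with the smallest time $t$, preferring type 1.

Suppose it is $(v,1)$. The vertex that infected $v$ in the first system is a source or was occupied before $t$, so it is not bad for type 1. Hence type 1 attempts $v$ by time $t$ in the second system. The attempt fails, so $\tilde T_2(v)<t$. Since $T_2(v)=\infty$, the pair $(v,2)$ is bad before $t$, a contradiction.

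Suppose it is $(v,2)$. The vertex that infected $v$ in the second system is a source or is not bad for type 2. Either way, type 2 attempts $v$ by time $t$ in the first system. The attempt fails, so $T_1(v)\le t$. Since $\tilde T_1(v)=\infty$, the pair $(v,1)$ is bad by time $t$, again a contradiction. ∎

## 3. The limit equations

In this section the graph is the configuration model, (D) holds, and $|S_1|+|S_2|=o(n)$. Condition (D) makes $(D_n)$ uniformly integrable, so the sources have total degree $o(n)$. We allow a fixed $\delta\ge0$ to be added to the type-2 weights at $S_2$.

Reveal the graph together with the competition, as follows. Initially the half-edges at the sources are *active*. A half-edge $x$ activated with type $i$ at time $t$ has firing time $t+X^i_x$.

At each step, the active half-edge with the smallest firing time fires. It is paired with a uniformly chosen other unpaired half-edge, and neither is active afterwards. If the partner's vertex is vacant, it is occupied and its other half-edges are activated. The step has the time and type of the firing half-edge.

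The exploration ends, after $M$ steps, when nothing is active. It reproduces the competition, because an active half-edge chosen as a partner leads to an occupied vertex. Almost surely all firing times are distinct.

Put
$$q_k=\frac{k\,\mathbb P(D=k)}{\mu},\qquad g(x)=\sum_{k\ge1}q_kx^{k-1}.$$
Then $g$ is a probability generating function, and $g'(1-)=\infty$ by (D). Define
$$\theta_m=\prod_{j=1}^m\Big(1-\frac1{\ell-2j+1}\Big),\qquad \Delta_m=\theta_{m-1}-\theta_m.$$
Telescoping gives $\frac{\ell-2m-1}{\ell-1}\le\theta_m^2\le\frac{\ell-2m}{\ell}$. Hence $\max_m\Delta_m\to0$, and for fixed $\varepsilon>0$,
$$\Delta_m=\frac{1+o(1)}{\ell\theta_m}\quad\text{uniformly for }\theta_m\ge\varepsilon.\tag{2}$$

Let $\sum^{i,t}$ denote summation over the steps $m$ of type $i$ performed by time $t\in\mathbb R$. Set
$$a_i^n(t)=\sum\nolimits^{i,t}\Delta_m,\qquad b_i^n(t)=\sum\nolimits^{i,t}g(\theta_m)\Delta_m,\qquad J_i^n(t)=\sum\nolimits^{i,t}\big(g(\theta_{m-1})-g(\theta_m)\big).$$
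With $c^n=a_1^n+a_2^n$, we have exactly
$$J_1^n+J_2^n=1-g(1-c^n).\tag{3}$$
Let $N_i(t)$ count the non-source vertices of type $i$ at time $t$. Write $(F*J)(t)=\int J(t-x)\,dF(x)$.

**Lemma 6.** *For every $\zeta>0$ there is $\kappa>0$ such that, for large $n$, with probability at least $1-e^{-\kappa n}$,*
$$\sup_{i,t}\big|N_i(t)/\ell-b_i^n(t)\big|\le\zeta,\qquad \sup_{i,t}\big|a_i^n(t)-(F_i*J_i^n)(t)\big|\le\zeta.\tag{4}$$

*Proof.* Fix $\varepsilon\in(0,1)$ and stop after step $M_\varepsilon=\max\{m\le M:\theta_m\ge\varepsilon\}$. Until Step 3, consider only times $t$ before step $M_\varepsilon+1$, or all $t$ if there is no such step.

Write $U\approx V$ if, for each fixed positive tolerance, the probability that $|U-V|$ exceeds it for some $m$ or $t$ is exponentially small in $n$. Each martingale below has $O(n)$ increments, bounded by a constant. By the Azuma–Hoeffding inequality, its displacement divided by $\ell$ is $\approx0$.

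*Step 1: occupations and activations.* Fix $k\ge1$. Let $u_k(m)$ count the vacant vertices of degree $k$ after $m$ steps, and let $\chi_{k,m}$ indicate that one is occupied at step $m$. The conditional mean of $\chi_{k,m}$ is $ku_k(m-1)/(\ell-2m+1)$. Thus
$$u_k(m)\Big/\prod_{j\le m}\Big(1-\frac{k}{\ell-2j+1}\Big)$$
is a martingale. The product is $\theta_m^k+o(1)$, so $ku_k(m)/\ell\approx q_k\theta_m^k$. The conditional mean of $\chi_{k,m}$ is therefore $\approx q_k\theta_m^{k-2}$.

The type of a step is known before its partner is chosen. Subtracting conditional means and using (2), we obtain, for bounded deterministic $h_m$,
$$\frac1\ell\sum\nolimits^{i,t}h_m\chi_{k,m}\approx\sum\nolimits^{i,t}h_mq_k\theta_m^{k-1}\Delta_m.$$
Take $h_m=1$ and $h_m=(k-1)/\theta_m$, and sum over $k$. If $\xi_m$ is the number of half-edges activated at step $m$, this gives
$$\frac{N_i(t)}\ell\approx b_i^n(t),\qquad \frac1\ell\sum\nolimits^{i,t}\frac{\xi_m}{\theta_m}\approx J_i^n(t).\tag{5}$$
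To justify the summation, note that degrees above $K$ contribute at most $(\varepsilon\ell)^{-1}\sum_vd_v\mathbf 1_{\{d_v>K\}}$ to the left sides and at most $\sum_{k>K}q_k$ to the right sides. Both bounds are uniformly small for large $K$.

*Step 2: firings.* Fix $i$. Number the activated non-source half-edges of type $i$ in order of activation. Say that half-edge $j$ is activated at step $m_j$ and time $t_j$, with weight $X_j$.

Give this half-edge the value $1/\theta_m$ after step $m$, as long as it is active. Set its value to $0$ if it is chosen as a partner, and freeze the value at $1/\theta_{m-1}$ if it fires at step $m$. Let $Y_j$ be its value after step $M_\varepsilon$.

Every half-edge with $t_j+X_j\le t$ has fired or been chosen as a partner by time $t$. So (2) and (5) give
$$a_i^n(t)\approx\frac1\ell\sum_j\mathbf 1_{\{X_j\le t-t_j\}}Y_j,\qquad (F_i*J_i^n)(t)\approx\frac1\ell\sum_j\frac{F_i(t-t_j)}{\theta_{m_j}}.\tag{6}$$

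Split $\{1,\dots,\ell\}$ into $K$ blocks $\Gamma$ of at most $\lceil\ell/K\rceil$ consecutive integers. Split $[0,1]$ into $K$ intervals $I$ of length $1/K$. Summing over the indices that occur, put
$$Z_{\Gamma,I}=\sum_{j\in\Gamma}\Big(\mathbf 1_{\{F_i(X_j)\in I\}}Y_j-\frac1{K\theta_{m_j}}\Big).$$
If partners and weights are revealed one at a time, this is the final value of a martingale started at $0$. Indeed, a new term has mean zero because $F_i(X_j)$ is uniform. At step $m$, an active half-edge that does not fire survives with probability $\theta_m/\theta_{m-1}$, so its value is preserved in mean.

The increments are bounded, since in one step at most one value drops to $0$ and each other value changes by $O(1/\ell)$. Hence $Z_{\Gamma,I}/\ell\approx0$.

Given $t$, let $f^-_\Gamma$ and $f^+_\Gamma$ be the minimum and maximum of $F_i(t-t_j)$ over $j\in\Gamma$. Since $t_j$ is nondecreasing, $\sum_\Gamma(f^+_\Gamma-f^-_\Gamma)\le1$. Moreover, for $j\in\Gamma$,
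$$\mathbf 1_{\{F_i(X_j)<f^-_\Gamma\}}\le\mathbf 1_{\{X_j\le t-t_j\}}\le\mathbf 1_{\{F_i(X_j)\le f^+_\Gamma\}}.$$
Round $f_\Gamma^\pm$ outwards to the grid. The contributions of $\Gamma$ to the two sums in (6) then differ by at most
$$\varepsilon^{-1}\lceil\ell/K\rceil\,(f^+_\Gamma-f^-_\Gamma+1/K)+\sum_I|Z_{\Gamma,I}|.$$
The total is at most $2\varepsilon^{-1}\lceil\ell/K\rceil+\sum_{\Gamma,I}|Z_{\Gamma,I}|$, uniformly in $t$. As $K$ is arbitrary, $a_i^n\approx F_i*J_i^n$.

*Step 3: removing the stopping.* Suppose $M_\varepsilon<M$. Then $\theta_{M_\varepsilon}=\varepsilon+o(1)$. After step $M_\varepsilon$, each of $a_i^n$, $b_i^n$ and $N_i(\cdot)/\ell$ increases by at most $\varepsilon+o(1)$.

By Step 2, the sum $F_1*J_1^n+F_2*J_2^n$ is $\approx1-\varepsilon$ at the time of that step. By (3) it never exceeds $1$. So each of its nondecreasing summands subsequently increases by at most $2\varepsilon$, outside an event of exponentially small probability. Taking $\varepsilon<\zeta/4$ proves (4). ∎

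## 4. A rigidity theorem

This section is deterministic. We assume $\sigma_1=\sigma_2=0$ and $g'(1-)=\infty$.

A **wave** consists of continuous nondecreasing functions $a_1,a_2,J_1,J_2:\mathbb R\to[0,1]$ that vanish at $-\infty$ and satisfy the following conditions. We have $c:=a_1+a_2\le1$ and, for $i=1,2$,
$$a_i(\infty)>0,\qquad a_i=F_i*J_i,\qquad dJ_i=R\,da_i\ \text{ on }\{c>0\},\tag{7}$$
where $R(t)=g'(1-c(t))$. The function $R$ is nonincreasing and is common to both types.

**Theorem 7.** *There are no waves $A,B$ and constants $\delta>0$, $C<\infty$ such that*
$$a_1^A(t)\le C\,a_1^B(t),\qquad a_2^B(t+\delta)\le C\,a_2^A(t)\qquad\text{for all }t.\tag{8}$$

### Starting times

For a wave, let $t_*=\inf\{t:c(t)>0\}\in[-\infty,\infty)$. We claim that both $a_1$ and $a_2$ are positive on $(t_*,\infty)$.

Otherwise some $a_i$ has a last zero $t_1>t_*$, and $R(t_1)<\infty$. Since $\sigma_i=0$ and $J_i$ is continuous, $a_i(t_1)=0$ forces $J_i(t_1)=0$. For $t>t_1$, (7) then gives
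$$0<a_i(t)\le F_i(t-t_1)J_i(t)\le F_i(t-t_1)R(t_1)a_i(t).$$
This is impossible for $t$ close to $t_1$, and the claim follows.

Consequently (8) implies $t_*^A+\delta\le t_*^B\le t_*^A$, so that $t_*^A=t_*^B=-\infty$. We need only consider such waves. For them $R$ is finite and continuous, and $R(t)\to\infty$ as $t\to-\infty$.

### Growth of a wave

Put
$$\Lambda_i(\beta)=-\log\int e^{-\beta x}\,dF_i(x).$$
This is an increasing concave bijection of $[0,\infty)$, smooth on $(0,\infty)$. Define
$$r(t)=\log\max(R(t),e),\qquad \alpha_i(t)=\Lambda_i^{-1}(r(t)).$$
These functions are positive, continuous and nonincreasing, and they tend to $\infty$ at $-\infty$. One may view $\alpha_i(t)$ as the instantaneous Malthusian rate of type $i$. The next lemma says that it describes the growth up to an arbitrarily small time shift.

**Lemma 8.** *Consider a wave with $t_*=-\infty$. For all $\gamma>0$ and $T\in\mathbb R$ there is $C$ such that, for $t\le T$ and $i=1,2$,*
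$$-\int_{t-\gamma}^0\alpha_i(s)\,ds-C\ \le\ \log a_i(t)\ \le\ -\int_{t+\gamma}^0\alpha_i(s)\,ds+C.$$

*Proof.* Drop the index $i$. By continuity and positivity, it suffices to consider very negative $t$. For $\beta\ge0$ define
$$W(t,\beta)=\iint e^{-\beta(s+x-t)}\mathbf 1_{\{s\le t<s+x\}}\,dJ(s)\,dF(x).$$
The measure $da$ is the image of $dJ\otimes dF$ under $(s,x)\mapsto s+x$. Also $\mathbf 1_{\{s\le t<s+x\}}=\mathbf 1_{\{s\le t\}}-\mathbf 1_{\{s+x\le t\}}$. Hence, for $t<t'$,
$$e^{-\beta t'}W(t',\beta)-e^{-\beta t}W(t,\beta)=\int_t^{t'}e^{-\beta s}\big(R(s)e^{-\Lambda(\beta)}-1\big)\,da(s).\tag{9}$$

Let $p=F(\gamma)>0$. Choose $t_0$ so negative that
$$R(t_0)\ge\max(e,2/p),\qquad \gamma\,\alpha(t_0)\ge\log(2/p).$$
For $t\le t_0$ we have $J(t)\ge R(t)a(t)\ge2a(t)/p$. The set $\{s\le t<s+x\le t+\gamma\}$ has $dJ\otimes dF$-measure at least $pJ(t)-a(t)$. Therefore
$$\tfrac p2\,e^{-\beta\gamma}J(t)\le W(t,\beta)\le J(t)\qquad(t\le t_0).\tag{10}$$

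The function $\beta\mapsto\log W(t,\beta)$ is nonincreasing and convex. For $t\le t_0$ and $\beta>\alpha(t)$, convexity and (10) give
$$\frac{\log W(t,\alpha(t))-\log W(t,\beta)}{\beta-\alpha(t)}\le\frac{\log W(t,0)-\log W(t,\alpha(t))}{\alpha(t)}\le2\gamma.\tag{11}$$

Put $V(t)=W(t,\alpha(t))$, and let $t<t'\le t_0$. The integrand in (9) is nonnegative for $\beta=\alpha(t')$. Thus
$$V(t')\ge e^{\alpha(t')(t'-t)}W(t,\alpha(t'))\ge e^{\alpha(t')(t'-t)}V(t).$$
It is nonpositive for $\beta=\alpha(t)$. Together with (11) at $t'$, this gives
$$V(t')\le e^{2\gamma(\alpha(t)-\alpha(t'))}W(t',\alpha(t))\le e^{2\gamma(\alpha(t)-\alpha(t'))+\alpha(t)(t'-t)}V(t).$$
Multiply these inequalities along a partition of $[t,t_0]$ and let its mesh tend to zero. The error terms telescope, and we obtain
$$\int_t^{t_0}\alpha\ \le\ \log\frac{V(t_0)}{V(t)}\ \le\ \int_t^{t_0}\alpha+2\gamma\alpha(t)\ \le\ \int_{t-2\gamma}^{t_0}\alpha.\tag{12}$$

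For the lower bound, use $a(t)\ge pJ(t-\gamma)\ge pV(t-\gamma)$ and (12). This gives the assertion with $3\gamma$ in place of $\gamma$, which suffices because $\gamma$ is arbitrary.

For the upper bound, let $t+\gamma\le t_0$ and $\beta=\alpha(t+\gamma)$. By (9) and (10),
$$V(t+\gamma)\ge e^{\beta\gamma}W(t,\beta)\ge\tfrac p2J(t)\ge a(t).$$
Now apply the first inequality in (12) at $t+\gamma$. ∎

### Eliminating the weight laws

The two types have different rates $\alpha_i$. The following form of the classical majorization inequality converts bounds on either rate into bounds on the common function $r$.

**Lemma 9.** *Let $f,h:(-\infty,0]\to(0,\infty)$ be continuous, with $h$ nonincreasing. If $\int_t^0(f-h)\le C$ for all $t\le0$, then*
$$\int_t^0\big(\Lambda_i(f)-\Lambda_i(h)\big)\le C\,\Lambda_i'(h(0))\qquad\text{for all }t\le0.$$

*Proof.* Concavity gives $\Lambda_i(f)-\Lambda_i(h)\le w\cdot(f-h)$, where $w=\Lambda_i'\circ h$ is positive and nondecreasing. By Fubini's theorem,
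$$\int_t^0w\cdot(f-h)=\int_0^{w(0)}\Big(\int_{[t,0]\cap\{w>y\}}(f-h)\Big)\,dy.$$
Each inner domain is an interval ending at $0$, so each inner integral is at most $C$. ∎

*Proof of Theorem 7.* Assume (8) and set $\gamma=\delta/5$. By Lemma 8, both
$$\int_t^0\big(\alpha_1^B(s+\gamma)-\alpha_1^A(s-\gamma)\big)\,ds\quad\text{and}\quad\int_t^0\big(\alpha_2^A(s+\gamma)-\alpha_2^B(s+\delta-\gamma)\big)\,ds$$
are bounded above for $t\le0$. Apply Lemma 9 with $\Lambda_1$ to the first and with $\Lambda_2$ to the second. Writing $\Phi(t)=\int_t^0r(s)\,ds$, we get a constant $C'$ such that, for $t\le0$,
$$\Phi^B(t+\gamma)\le\Phi^A(t-\gamma)+C',\qquad \Phi^A(t+\gamma)\le\Phi^B(t+\delta-\gamma)+C'.$$
Therefore
$$\Phi^B(t)\le\Phi^A(t-2\gamma)+C'\le\Phi^B(t+\delta-4\gamma)+2C'=\Phi^B(t+\gamma)+2C'.$$
This says that $\int_t^{t+\gamma}r^B\le2C'$ for all $t\le0$. It contradicts $r^B(t)\to\infty$ as $t\to-\infty$. ∎

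## 5. Proof of Theorem 1

Fix $\delta,\eta>0$. Let $A$ be the competition with independent half-edge weights. Let $B$ use the same graph and weights, with $\delta$ added to the type-2 weights at $S_2$. By Lemma 5,
$$N_1^A(t)\le N_1^B(t),\qquad N_2^B(t+\delta)\le N_2^A(t)\qquad\text{for all }t.\tag{13}$$

**Proposition 10.** *Assume (D), $\sigma_1=\sigma_2=0$ and $|S_1|+|S_2|=o(n)$. On the configuration model there is $\kappa>0$ such that, for large $n$,*
$$\mathbb P(N_1^A\ge\eta n,\ N_2^B\ge\eta n)\le e^{-\kappa n}.$$

*Proof.* By Lemma 6, it suffices to find $\zeta>0$ such that, for large $n$, this event is incompatible with (4) holding for both processes. Suppose there is no such $\zeta$. Then, along a subsequence, there are outcomes in the event that satisfy (4) for both processes with $\zeta=\zeta_n\to0$. Fix these outcomes. The rest of the argument is deterministic, and we pass to further subsequences freely.

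*Each process converges to a wave.* By (13), both types occupy at least $\eta n$ vertices in each process. Consider either process. Since $a_i^n\ge b_i^n$, (4) gives
$$\liminf_n a_i^n(\infty)\ge\eta/\mu\qquad(i=1,2).\tag{14}$$
As $g$ is a supercritical generating function, the equation
$$x=1-g(1-x)\tag{15}$$
has exactly two solutions in $[0,1]$, namely $0$ and some $c_*>0$. Letting $t\to\infty$ in (3) and (4), and using (14), gives $c^n(\infty)\to c_*$.

Let $t_n$ be the first time at which $c^n\ge c_*/2$. By Helly's theorem, we may assume that $a_i^n(t_n+\cdot)$ and $J_i^n(t_n+\cdot)$ converge pointwise to nondecreasing functions $a_i$ and $J_i$. With $c=a_1+a_2$, dominated convergence gives
$$a_i=F_i*J_i,\qquad J_1+J_2=1-g(1-c).$$
The first identity makes $a_i$ continuous, because $F_i$ is continuous. The second then makes both monotone functions $J_i$ continuous.

These identities also show that $c(-\infty)$ and $c(\infty)$ solve (15). Since $\max_m\Delta_m\to0$, we have $c(0)=c_*/2$. Hence $c(-\infty)=0$ and $c(\infty)=c_*$.

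In particular $a_i$ and $J_i$ vanish at $-\infty$. Since $c^n(\infty)\to c(\infty)$, no mass escapes to $+\infty$, and the convergence to $a_i$ is uniform on $\mathbb R$. By (14), $a_i(\infty)>0$.

Where $1-\theta_m$ is bounded away from zero, $g(\theta_{m-1})-g(\theta_m)=(g'(\theta_m)+o(1))\Delta_m$. Thus $dJ_i=g'(1-c)\,da_i$ on $\{c>0\}$, and the limit is a wave.

Similarly, by (4), $N_i(t_n+t)/\ell$ converges uniformly to
$$b_i(t)=\int_{-\infty}^tg(1-c)\,da_i.$$
Choose $s_i$ with $a_i(s_i)=a_i(\infty)/2$. Then $c(s_i)<1$, so $g(1-c(s_i))>0$, and
$$\tfrac12\,g(1-c(s_i))\,a_i(t)\le b_i(t)\le a_i(t)\qquad\text{for all }t.\tag{16}$$

*The two waves are ordered.* If $t_n^B-t_n^A\to+\infty$ along a subsequence, the first inequality in (13) gives $b_1^A\le b_1^B(-\infty)=0$. This is false. If $t_n^B-t_n^A\to-\infty$, the second gives $b_2^B\equiv0$, which is also false.

We may thus assume that $t_n^B-t_n^A$ converges, and translate wave $B$ so that both waves use the time origin $t_n^A$. Then (13) gives $b_1^A\le b_1^B$ and $b_2^B(\cdot+\delta)\le b_2^A$. By (16), the waves satisfy (8). This contradicts Theorem 7. ∎

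Bollobás and Riordan [4, Lemma 21] proved that if $D_n\to D$ in law and $\mathbb ED_n\to\mathbb ED\in(0,\infty)$, then the configuration model is simple with probability $e^{-o(n)}$. Conditioned on being simple, it is uniform. So the probability in Proposition 10 also tends to zero on the uniform simple graph.

Now suppose that $S_2$ has total degree at most $K$. Let
$$\omega(\delta)=\sup_x\big(F_2(x+\delta)-F_2(x)\big).$$
Pass from $A$ to $B$ by adding $\delta$ to the weights at $S_2$ one at a time. Fix the graph and all weights except the one being changed. By Lemma 5 with zero delay, the values of that weight for which $N_2\ge\eta n$ form an initial interval of $(0,\infty)$. The change therefore destroys the event $\{N_2\ge\eta n\}$ with probability at most $\omega(\delta)$. It follows that
$$\mathbb P(N_1^A\ge\eta n,\ N_2^A\ge\eta n)\le\mathbb P(N_1^A\ge\eta n,\ N_2^B\ge\eta n)+K\omega(\delta).$$
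Let $n\to\infty$ and then $\delta\downarrow0$. Since $F_2$ is uniformly continuous, this proves the first assertion for deterministic sources.

The sequence of sources was arbitrary, so the convergence is uniform over pairs of single sources with $d_{U_2}\le K$. Tightness of $d_{U_2}$ gives the result for uniform sources.

If $\mathbb P(D\ge2)=1$, the largest component has $n-o_{\mathbb P}(n)$ vertices in both graph models [4, Theorem 1]. Hence $(N_1+N_2)/n\to1$ for uniform sources. If also $F_1=F_2$, then $(N_1,N_2)$ is exchangeable by Lemma 4, which gives the Bernoulli limit. ∎

## 6. Proof of Theorem 2

We use a theorem of Adriaans and Komjáthy [1, Theorem 2.4 and Remark 2.6]. In the power-law setting, take i.i.d. edge weights whose quantile function $Q$ satisfies (1). Then the weighted distance between two uniform vertices is $(1+o_{\mathbb P}(1))s_n$, where
$$s_n=2\sum_{k=1}^{\lfloor\log\log n/|\log(\tau-2)|\rfloor}Q\big(e^{-(\tau-2)^{-k}}\big)\longrightarrow\infty.$$

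*Part 2.* Choose $1<\lambda<\liminf_{p\downarrow0}Q_2(p)/Q_1(p)$. By Lemma 4 we may take $X_e^i=Q_i(P_e)$, with $P_e$ i.i.d. uniform on $(0,1)$. Put
$$Y_e=X_e^2/\lambda,\qquad Z_e=\max(X_e^1,Y_e).$$
The corresponding distances satisfy $d_Y\le d_Z$. The quantile functions of $Y$ and $Z$ agree near zero and satisfy (1). So typical distances in both metrics are $(1+o_{\mathbb P}(1))s_n$, for the same $s_n$.

Suppose that $v$ is connected to $U_1$ and has type 2. Let $w$ be the first type-2 vertex on a $d_Z$-geodesic from $U_1$ to $v$, and put $z=d_Z(U_1,w)$. All earlier vertices on the geodesic have type 1, so $w$ is occupied by time $z$. Hence $\lambda\,d_Y(U_2,w)\le z$. The triangle inequality gives
$$d_Y(U_1,U_2)\le(1+1/\lambda)z,\qquad d_Y(U_2,v)\le z/\lambda+d_Z(U_1,v)-z.$$
Consequently
$$d_Y(U_2,v)+\frac{\lambda-1}{\lambda+1}\,d_Y(U_1,U_2)\le d_Z(U_1,v).$$
For uniform $v$, all three distances are $(1+o_{\mathbb P}(1))s_n$. So with high probability $v$ is connected to $U_1$ and this inequality fails. Thus $\mathbb EN_1/n\to1$.

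*Part 1.* If $\sigma_1=\sigma_2=0$, apply Theorem 1. If $\sigma_1<\sigma_2$, then $Q_2$ satisfies (1) and $Q_2(p)/Q_1(p)\to\sigma_2/\sigma_1\in(1,\infty]$, so part 2 applies. The case $\sigma_2<\sigma_1$ is symmetric.

*Part 3.* For fixed $K$, with probability $1-o(1)$ the first $K$ exploration steps all find vacant vertices, whose degrees can be coupled to i.i.d. variables with law $(q_k)$. These steps then agree with the first $K$ births in the union of the two approximating branching processes.

Each branching process is infinite, because $D\ge2$, and has finitely many births in bounded time. So the number of births of each type among the first $K$ tends to infinity almost surely as $K\to\infty$. ∎

## 7. Proof of Theorem 3

### Part 1

Start from degrees $d_v\ge2$ satisfying (D). For fixed $K\ge3$, replace $d_v$ by $\min(d_v,K)$, adding one half-edge if parity requires it. The theorem of [2] quoted in Section 1 gives $\mathbb P(\min(N_1,N_2)\ge\varepsilon_nn)\to1$.

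By a diagonal argument, this remains true when $K=K_n\to\infty$ sufficiently slowly. The resulting degrees satisfy (D) with the original $D$. ∎

### Part 2

By Lemma 4 we may take $X_e^1=X_e^2$. Each vertex then goes to the nearer source in the weighted distance $d_X$.

*The degrees.* Put $H(y)=n^{-1}\sum_vd_v\mathbf 1_{\{d_v\ge y\}}$. There are constants $c_0,C_0>0$ such that, with probability at least $1/2$ for large $n$, we have $\ell\le C_0n$ and
$$H(y)\le C_0y^{-1/2}\log^2y\quad(y\ge2),\qquad H(y)\ge c_0y^{-1/2}\quad(2\le y\le n^{0.6}).\tag{17}$$
For the upper bound, use Markov's inequality at $y=2^k$ and sum over $k$. For the lower bound, use Chebyshev's inequality for the number of degrees at least $2^k$.

Fix a large $K$. Choose an integer $j$ and $x\in[K,2K)$ with $2^jx=\frac12\log n$. For $z\in\{0.95,1,1.05,1.1\}$, call a vertex of degree $\lceil e^{zx}\rceil$ a *$z$-vertex*. These degrees are bounded in $n$. So with high probability each of the four classes has at least $2\eta n$ vertices, for some $\eta=\eta(K)>0$.

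Condition on degrees with all these properties. Below, $o_K(1)$ denotes a quantity that vanishes as $n\to\infty$ and then $K\to\infty$. Let $u$ be a $z$-vertex and $u'$ a $z'$-vertex, with $z\ne z'$. Primed sequences refer to $u'$.

*Lower bounds on graph distance.* Set $w_0=d_u$ and $w_{k+1}=w_k^2\log^8w_k$. Then $\log w_k=2^k(zx+O(\log x))$. In particular $w_j=n^{z/2+o_K(1)}$ and $w_{j-1}=n^{z/4+o_K(1)}$.

Suppose the ball of radius $k<j$ about $u$ has total degree at most $w_k$, and pair its remaining half-edges. By (17), a new vertex of degree at least $w_{k+1}$ is found with probability $O(\log^{-2}w_k)$. Also by (17),
$$n^{-1}\sum_vd_v^2\mathbf 1_{\{d_v<y\}}=O(y^{1/2}\log^2y),$$
so the other new vertices have expected total degree $O(w_k^2\log^6w_k)$. By Markov's inequality, the next ball has total degree at most $w_{k+1}$, except with probability $O(\log^{-2}w_k)$. These failure probabilities sum to $o_K(1)$.

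For $k,k'\le j$, explore the ball of radius $k$ about $u$, and then explore from $u'$. Suppose the degree bounds hold and the graph distance is at most $k+k'+1$. Then either the first exploration finds $u'$, or one of the first $w'_{k'}$ pairings of the second hits the first ball. Hence
$$\mathbb P\big(\operatorname{dist}(u,u')\le k+k'+1\big)\le o_K(1)+O(w_kw'_{k'}/n).$$
Take $(k,k')=(j,j)$ and $(j,j-1)$, respectively. With probability $1-o_K(1)$,
$$\operatorname{dist}(u,u')\ge\begin{cases}2j+2,&(z,z')=(1,\,0.95),\\2j+1,&(z,z')=(1.1,\,1.05).\end{cases}\tag{18}$$

*Upper bounds on weighted distance.* Suppose $z+z'=2.05$. Set $y_0=d_u$ and $y_{k+1}=y_k^2/\log^4y_k$. Again $\log y_k=2^k(zx+O(\log x))$.

We build a walk $u=u_0,\dots,u_j$ with $d_{u_k}\ge y_k$, in which the edge $u_ku_{k+1}$ has weight at most $1+1/\log y_k$. To find $u_{k+1}$, pair $\lfloor y_k/4\rfloor$ half-edges of $u_k$ and reveal the weights of the new edges. Build a walk from $u'$ in the same way, performing the stages of the two walks in increasing order of the numbers $y_k,y'_k$.

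For large $K$, consecutive numbers in this order differ by a factor of at least $10$. So enough unpaired half-edges are available at every stage. Only $O(n^{0.6})$ half-edges are used in total, whereas by (17) each target set has total degree at least $c_0n^{0.7}$.

Each trial at $u_k$ therefore succeeds with conditional probability at least a constant times
$$\frac{y_{k+1}^{-1/2}}{\log y_k}=\frac{\log y_k}{y_k}.$$
The stage fails with probability at most $y_k^{-c_1}$, for a constant $c_1>0$. These probabilities sum to $o_K(1)$.

For large $K$ we have $y_jy_j'\ge n^{1.02}$. Say $y_j<y_j'$. Unless $u_j=u_j'$, pair $\lfloor y_j/4\rfloor$ more half-edges of $u_j$. Each reaches $u'_j$ by an edge of weight at most $1.01$ with probability at least a constant times $y_j'/n$. One of them succeeds with high probability. Thus, with probability $1-o_K(1)$,
$$d_X(u,u')\le2j+1.1.\tag{19}$$

*Coexistence.* With probability at least $4\eta^2$, the source $U_1$ is a $1.1$-vertex and $U_2$ is a $1$-vertex. Fix such sources. Let $\mathbb P'$ be the law under which the edges at $U_1$ instead have weights uniform on $[3/2,2]$. Given the degrees and sources, $\mathbb P\ge2^{-d_{U_1}}\mathbb P'$ as measures, and $d_{U_1}$ is bounded in $n$.

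Under $\mathbb P'$, the proof of (19) still applies, with an extra $1/2$ for the first edge if the walk starts at $U_1$. No other edge of the walks meets $U_1$, since their non-initial vertices have degree greater than $d_{U_1}$. Together with (18), this shows that each of the following holds with $\mathbb P'$-probability $1-o_K(1)$.

* For a given $0.95$-vertex $v$, we have $d_X(U_1,v)\le2j+1.6<2j+2\le d_X(U_2,v)$.
* For a given $1.05$-vertex $v$, we have $d_X(U_2,v)\le2j+1.1<2j+1.5\le d_X(U_1,v)$.

Fix $K$ so large that both probabilities exceed $0.9$ for large $n$. By Markov's inequality, with $\mathbb P'$-probability at least $0.6$, type 1 takes at least half of the $0.95$-vertices and type 2 takes at least half of the $1.05$-vertices. On this event $\min(N_1,N_2)\ge\eta n$. All the probability factors above are bounded away from zero in $n$, which proves the claim. ∎
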